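\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Estimates of exact order for the wave speed in a model of the Belousov--Zhabotinsky reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study wavefronts in Murray's model of the Belousov--Zhabotinsky reaction with parameters $r,b>0$ and delay $h\ge0$. In the monostable case $r\le1$, a front of speed $c<2$ exists exactly when $b\le B(c,r,h)$. We find an elementary expression that equals $B$ up to an absolute constant factor for all admissible $c,r,h$. In particular, the minimal speed is linearly determined precisely for $b$ up to a threshold of order $(1-r)\sqrt r\,\exp\big(2h(1-r)+\frac\pi2\sqrt{(1-r)/r}\big)$. In the bistable case $r>1$ we determine the speed up to an absolute constant factor for all $r,b,h$. In both cases it equals $2-\pi^2/\ln^2b+O(\ln^{-3}b)$ as $b\to\infty$.
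\end{abstract}

\section{Introduction and main results}
Murray \cite{Mur} described the waves of the Belousov--Zhabotinsky (BZ) reaction by the system
\begin{equation}\label{pde}
u_t=\Delta u+u\,(1-u-rv(t-h,x)),\qquad v_t=\Delta v-buv,
\end{equation}
with $r,b>0$ and $h=0$. The delay $h\ge0$ was added by Wu and Zou \cite{WZ}. Here $u$ and $v$ are scaled concentrations of bromous acid and bromide ions. A wavefront is a positive solution $(u,v)=(\phi,\theta)(\mathbf n\cdot x+ct)$, $|\mathbf n|=1$, joining $(0,1)$ to $(1,0)$. With $\tau=ch$, and after a shift of $\theta$, its profile solves
\begin{equation}\label{ode}
\begin{gathered}
\phi''-c\phi'+\phi(1-\phi-r\theta)=0,\qquad \theta''-c\theta'=b\phi(t-\tau)\theta,\\
(\phi,\theta)(-\infty)=(0,1),\qquad(\phi,\theta)(+\infty)=(1,0).
\end{gathered}
\end{equation}

The existence of wavefronts is well understood, but their speed is not. E.~Trofimchuk, Pinto and S.~Trofimchuk \cite{TPT} left its value as an open problem for $rb+r>1$, even when $h=0$. We study the inverse function, that is, the largest $b$ compatible with a given speed, and bound it from both sides uniformly in the parameters.

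\subsection{Previously known results}
\begin{proposition}[\cite{TPT,TPT2,Ka,H2}]\label{known}
Every wavefront has $\phi'>0>\theta'$ and $c^2\ge4(1-r)$. If $r\le1$, the wave speeds form an interval $[c_*,\infty)$. If $r>1$, there is exactly one wave speed, also denoted by $c_*$. In both cases $0<c_*<2$.
\end{proposition}

The main estimates of \cite[Theorems 7--9]{TPT}, solved for $b$, are as follows.

\begin{proposition}\label{old}
Let $0<c<2$ and $c^2\ge4(1-r)$. Then $c_*\le c$ if
\begin{equation}\label{tpt}
b\le\frac{c^2e^{c^2h/2}}{4-c^2}\quad\text{or}\quad
b<\frac{c^2}{4r}\exp\Big\{\frac{c^2h}2+\frac{\omega_*}{2r}\Big(\frac{c^2}4+r-1\Big)\Big\},\qquad\omega_*=8.21\ldots
\end{equation}
In particular, $c_*=2\sqrt{1-r}$ if $r<1$ and $b\le r^{-1}(1-r)e^{2h(1-r)}$.
\end{proposition}

Lower bounds for $h=0$ are due to Murray \cite{Mur} and Kanel \cite{Ka}. For a nonlocal version of (\ref{pde}) with a continuous kernel and $r<1$, Has\'ik et al.\ \cite{H1} proved that $c_*\to2$ as $b\to\infty$. Yue and Ou \cite{YO} gave further criteria for speed selection in the nonlocal model. For the related Lotka--Volterra system, a threshold of linear determinacy was established in \cite{WXZ} and represented as an iterated limit in \cite{MXZ}. To our knowledge, the order of magnitude of the threshold for (\ref{pde}) was not known.

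\subsection{The approach and the function $B$}
From now on $0<c<2$ and $c^2\ge4(1-r)$. We put
\[
\omega=\sqrt{1-c^2/4},\qquad\kappa=\sqrt{r-\omega^2},\qquad\lambda=c/2-\kappa,\qquad\mu=c/2+\kappa .
\]
The signs $\lesssim,\gtrsim,\asymp$ denote inequalities up to \emph{absolute} constant factors.

\begin{definition}\label{def}
A super-solution is a pair of monotone, Lipschitz, piecewise $C^2$ functions $\bar\phi:\R\to(0,1]$ and $\bar\theta:\R\to[0,1]$ with the limits in (\ref{ode}), such that, in the sense of distributions,
\begin{gather}
\bar\phi''-c\bar\phi'+\bar\phi(1-\bar\phi-r\bar\theta)\le0,\label{s1}\\
\bar\theta''-c\bar\theta'\ge b\bar\phi(t-\tau)\bar\theta.\label{s2}
\end{gather}
We let $B(c,r,h)$ be the supremum of those $b$ for which a super-solution exists.
\end{definition}

Clearly $B$ is non-decreasing in each argument. It gives an exact criterion, in the spirit of the minimax principle of Hadeler and Rothe \cite{HR}.

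\begin{thm}\label{crit}
{\bf A.} If $r\le1$, a wavefront of speed $c$ exists if and only if $b\le B(c,r,h)$.

{\bf B.} If $r>1$, then $b=B(c_*,r,h)$.
\end{thm}

The main task is to estimate $B$. We regard the bromide as a cut-off in the KPP--Fisher equation for $\phi$. The effect of a prescribed cut-off was found by Brunet and Derrida \cite{BD} and proved in \cite{DPK,BDL}. From that theory we take the idea of following the oscillating solution of the linearized equation behind the cut-off. In (\ref{ode}), however, the cut-off is itself unknown. It is also delayed and need not be small or sharp.

\subsection{Main results: monostable case}
Define
\begin{gather*}
F(c,r,h)=\Lambda\,c^2\sqrt r\,\exp\Big\{\mu ch+\frac c{2\omega}\Big(\pi-\arcsin\frac\omega{\sqrt r}\Big)\Big\},\\
\Lambda=\max\Big\{\frac\lambda c,\ \frac1{1+c^2h},\ \frac1{1+\ln(2/c)}\Big\}.
\end{gather*}
Note that $\Lambda\le1$, with equality when $h=0$.

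\begin{thm}\label{mono}
There is an absolute constant $C$ such that
\[
C^{-1}F(c,r,h)\le B(c,r,h)\le C\,F(c,r,h)
\]
for all $r\in(0,1]$, $h\ge0$ and $c\in(0,2)$ with $c\ge2\sqrt{1-r}$. Thus a wavefront of speed $c$ exists if $b\le F/C$ and does not exist if $b>CF$.
\end{thm}

Since $F$ is continuous in $c$, it follows that
\begin{equation}\label{pushed}
b\asymp F(c_*,r,h)\qquad\text{whenever }r\le1\text{ and }c_*>2\sqrt{1-r}.
\end{equation}

\begin{corollary}\label{thr}
Let $0<r<1$. Then $c_*=2\sqrt{1-r}$ if and only if $b\le b_*:=B(2\sqrt{1-r},r,h)$, and
\[
\frac{F_*}{34}\le b_*\le4CF_*,\qquad F_*=(1-r)\sqrt r\,\exp\Big\{2h(1-r)+\frac\pi2\sqrt{\frac{1-r}r}\Big\}.
\]
Moreover, for fixed $h$, $b_*/(1-r)\to1$ as $r\to1$.
\end{corollary}

So the last condition of Proposition \ref{old} is asymptotically exact as $r\to1$. As $r\to0$ it is too restrictive by a factor of order $r^{3/2}e^{\pi/(2\sqrt r)}$. For $r=0.01$ and $h=0$ it requires $b\le99$, while Corollary \ref{thr} allows $b\le17000$.

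\subsection{Main results: bistable case}
For all $c>0$ define
\[
E(c,r,h)=\min\{cr,c^2r^2\}\exp\Big\{c^2h+ch\sqrt{(r-1-re^{-c^2h})_+}\Big\}.
\]

\begin{thm}\label{bi}
For all $r>1$, $b>0$ and $h\ge0$, the speed $c=c_*$ satisfies
\begin{equation}\label{bie}
E(c,r,h/10)\lesssim b\,e^{-\pi c/(2\omega)}\lesssim E(c,r,50h).
\end{equation}
Consequently $c_*\asymp\min\{1,\hat c\}$, where $\hat c$ is the unique root of $E(\hat c,r,h)=b$.
\end{thm}

For $h=0$ this gives $c_*\asymp\min\{1,(b+\sqrt b)/r\}$. Kanel's lower bound \cite{Ka} already has this order, but the upper bounds (\ref{tpt}) do not tend to zero as $r\to\infty$. The next corollary covers both cases.

\begin{corollary}\label{asy}
{\rm(i)} For fixed $r>0$ and $h\ge0$,
\[
c_*=2-\frac{\pi^2}{\ln^2b}+O\Big(\frac1{\ln^3b}\Big),\qquad b\to\infty .
\]
{\rm(ii)} Fix $r,b$ and let $h\to\infty$. If $r=1$, then $c_*^2h=\ln h+O(1)$. If $r>1$, then $c_*^2h\to\ln\frac r{r-1}$.
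\end{corollary}

For comparison, (\ref{tpt}) gives only $2-c_*\gtrsim1/b$ in (i) and $c_*^2h\le(2+o(1))\ln h$ in (ii).

We do not obtain a closed formula for $B$. For $r>1$ and $h>0$, (\ref{bie}) loses a constant factor in $h$ as well as in $b$. Our constants are effective but large, so for moderate parameters (\ref{tpt}) remains the better numerical test.

\medskip\noindent{\bf Example.} The table evaluates our expressions at the numerical speeds quoted in \cite[Table 1]{TPT}, where $h=0$. The ratio is $b/F$ for $r\le1$ and $be^{-\pi c/(2\omega)}/E$ for $r>1$. It suggests that the true constants are moderate.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$(r;b)$&$(0.5;5)$&$(0.5;10)$&$(1;5)$&$(5;0.5)$\\\hline
numerical $c_*$&1.46&1.50&1.13&0.12\\
ratio&0.47&0.70&0.89&1.15\\\hline
\end{tabular}
\end{center}

Section \ref{S2} contains a priori estimates of profiles. Theorems \ref{crit}, \ref{mono} and \ref{bi} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, and the corollaries in Section \ref{S6}.

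\section{Estimates of wavefront profiles}\label{S2}
For $s\ge0$ set
\[
N(s)=s^2-cs+1=(s-c/2)^2+\omega^2,\qquad G(s)=\int_0^s\frac{x\,dx}{N(x)},\qquad T(s)=\int_s^\infty\frac{dx}{N(x)} .
\]
Then $N(\mu)=r$ and $T(\mu)=\omega^{-1}\arcsin(\omega/\sqrt r)\le\pi/(2\sqrt r)$. Integration gives
\[
G(s)=\frac12\ln N(s)+\frac{\pi c}{2\omega}-\frac c2\big(T(c)+T(s)\big),\qquad \frac c2T(c)=\frac c{2\omega}\arcsin\omega\le1 .
\]
Hence
\begin{gather}
-1\le G(\mu)-\ln\sqrt r-\frac c{2\omega}\Big(\pi-\arcsin\frac\omega{\sqrt r}\Big)\le0,\qquad F\asymp\Lambda c^2e^{\mu\tau+G(\mu)},\label{Gmu}\\
e^{G(s)}\asymp(1+s)e^{\pi c/(2\omega)}\qquad(s\ge c).\label{Gs}
\end{gather}
The function $f=N^{-1/2}$ satisfies $|f'|\le1/N$ and $f(\infty)=0$. Also $f\le2$ on $[0,1/2]$, and $1/N\le2G'$ on $[1/2,\infty)$. Therefore
\begin{equation}\label{f}
f\le T,\qquad f\le2+2G .
\end{equation}

Let $(\phi,\theta)$ be a wavefront; its derivatives vanish at $\pm\infty$. Put $\psi=1-\theta$, $z=\phi'/\phi>0$ and $q=r\theta+\phi$. Then
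\begin{equation}\label{ric}
z'=q-N(z)=\phi-r\psi-(z-\lambda)(z-\mu).
\end{equation}
The second equation of (\ref{ode}) gives $c\psi-\psi'=b\int_{-\infty}^t\phi(s-\tau)\theta(s)\,ds$, and so
\begin{equation}\label{psi}
0<\psi'<c\psi,\qquad\psi(t)=\frac bc\int_\R\min\{1,e^{c(t-s)}\}\phi(s-\tau)\theta(s)\,ds .
\end{equation}

\begin{lemma}\label{Lth}
If $b\phi(-\tau)=P^2+cP$ with $P>0$, then $\theta(t)\le\frac c{c+P}e^{-Pt}$ for $t\ge0$.
\end{lemma}
\begin{proof}
The positive function $p=-\theta'/\theta$ solves $p'=p^2+cp-b\phi(t-\tau)$. If $p'$ were negative somewhere, it would keep decreasing and $p$ would reach zero. Thus $p^2+cp\ge b\phi(t-\tau)$, and $p\ge P$ on $[0,\infty)$. Finally, $P\theta(0)\le\psi'(0)<c(1-\theta(0))$.
\end{proof}

\begin{lemma}\label{Lz}
{\rm(a)} If $Q\ge0$ and $q\le\omega^2+Q^2$ on $[t-\delta,t]$, then $z(t)\le c/2+Q+1/\delta$. In particular, $\limsup_{t\to-\infty}z\le\mu$, and $z\le\mu$ on every half-line $(-\infty,t]$ on which $\phi\le r\psi$.

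{\rm(b)} If $r\ge1$, then $z\le\mu\le c+\sqrt{r-1}$ on $\R$.

{\rm(c)} If $1-r\theta(t)\ge\gamma\ge c^2$ and $z(t)\le M\sqrt\gamma$, then $\phi(t)\ge\frac12\gamma e^{-4M^2}$.
\end{lemma}
\begin{proof}
(a) We have $z'\le Q^2-(z-c/2)^2$ on $[t-\delta,t]$. Compare $z(s)$ with $c/2+Q+1/(s-t+\delta)$. For the other claims let $\delta\to\infty$, noting that $q(-\infty)=r=\omega^2+\kappa^2$ and that $\phi\le r\psi$ means $q\le r$.

(b) Here $\phi<\psi$, as in \cite[Theorem 6]{TPT}. Indeed, at a non-positive minimum of $\psi-\phi$ we would have $(\psi-\phi)''<\phi(\psi-\phi)\le0$. Now apply (a).

(c) To the right of $t$, as long as $\phi\le\gamma/2$, we have $z'\le c^2/4-\gamma+\gamma/2\le-\gamma/4$. Since $z>0$, the function $\phi$ reaches $\gamma/2$ within time $4M/\sqrt\gamma$. During this time $\ln\phi$ grows by at most $4M^2$.
\end{proof}

The next lemma is the key estimate. It shows that the term $-\phi^2$ changes the prediction of the linearized equation by a bounded factor only, however close $c$ is to $2$.

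\begin{lemma}\label{LR}
If $z(0)\le\zeta$ and $\rho(t)=T(\zeta)+t$, then
\[
\ln\frac1{\phi(0)}\le G(\zeta)+20+\int_0^\infty r\theta\,(\rho+\rho^2)\,dt .
\]
\end{lemma}
\begin{proof}
Let $H=G(z)+\ln\phi$. By (\ref{ric}), $H'=qzf(z)^2>0$. Since $H(+\infty)=0$, we get $G(z)\le\ln(1/\phi)$. Then (\ref{f}) yields
\[
\int_\R\phi zf(z)^2\,dt\le4\int_0^1\Big(1+\ln\frac1x\Big)^2dx=20 .
\]
The solution of $\hat z'=-N(\hat z)$, $\hat z(0)=\zeta$, reaches zero in finite time. So there is a first $t_0\ge0$ with $\hat z(t_0)=z(t_0)$. We have
\[
\ln\frac{\phi(t_0)}{\phi(0)}\le\int_0^{t_0}\hat z\,dt=G(\zeta)-G(z(t_0)),
\]
that is, $H(t_0)\le G(\zeta)+\ln\phi(0)$.

Next, $T(z(t_0))=\rho(t_0)$ and $(T(z))'=1-q/N(z)\le1$. Thus $f(z)\le T(z)\le\rho$ for $t\ge t_0$. Since $(z-c/2)f(z)\le1$ and $c<2$, this gives $zf(z)^2\le\rho+\rho^2$ there. Insert these bounds in $0=H(t_0)+\int_{t_0}^\infty(\phi+r\theta)zf(z)^2dt$.
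\end{proof}

\begin{lemma}\label{Lb}
Let $r\le1$, $0\le\ell\le\tau$, $\beta=be^{-\mu\tau}$ and $J=\mu^{-1}+\int_0^\ell e^{-\lambda s}ds$. If $\beta J\ge4c/r$ and $\theta(t_*+\ell)=1/2$, then $\phi\le r\psi/2$ and $z\le\mu$ on $(-\infty,t_*]$.
\end{lemma}
\begin{proof}
Suppose that $t\le t_*$ and $z\le\nu$ on $(-\infty,t]$. For $s\le t+\ell$ we then have $\theta(s)\ge1/2$ and $\phi(s-\tau)\ge\phi(t)e^{\nu(s-\tau-t)}$. By (\ref{psi}),
\[
\psi(t)\ge\frac{be^{-\nu\tau}}{2c}\Big(\frac1\nu+\int_0^\ell e^{(\nu-c)s}ds\Big)\phi(t).
\]
For $\nu=\mu$ the coefficient of $\phi(t)$ is $\beta J/(2c)\ge2/r$. Taking $\nu$ slightly larger than $\mu$ and using Lemma \ref{Lz}(a), we find that $\phi<r\psi$ near $-\infty$. On the maximal half-line in $(-\infty,t_*]$ where $\phi\le r\psi$, we have $z\le\mu$ and hence $\phi\le r\psi/2$. So this half-line is all of $(-\infty,t_*]$.
\end{proof}

\section{Super-solutions and proof of Theorem \ref{crit}}\label{S3}
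\subsection{Two constructions}
\begin{lemma}\label{glue}
Let $\bar\theta$ be as in Definition \ref{def}. Let $\bar z\in C^1(-\infty,t_0]$ be positive and non-increasing, with $\bar z'+N(\bar z)\le r\bar\theta$. Suppose that $\zeta=\bar z(-\infty)$ and $I=\int_{-\infty}^{t_0}(\zeta-\bar z)\,dt$ are finite. Then there is $\bar\phi$ as in Definition \ref{def} that satisfies (\ref{s1}) and
\[
\bar\phi(t)\le\exp\{\zeta(t-t_0)+I-G(\bar z(t_0))\},\qquad t\in\R .
\]
\end{lemma}
\begin{proof}
Continue $\bar z$ by the equation $\bar z'=-N(\bar z)$ until it vanishes, and by zero afterwards. Put $\bar\phi(t)=\exp(-\int_t^\infty\bar z)$. The left side of (\ref{s1}) equals $\bar\phi(\bar z'+N(\bar z)-r\bar\theta-\bar\phi)\le0$ where $\bar z>0$, and $-r\bar\theta$ elsewhere. The bound follows from $\int_{t_0}^\infty\bar z=G(\bar z(t_0))$ and $\bar z\le\zeta$.
\end{proof}

For $k>0$ define the $C^1$ function
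\[
\psi_k(t)=e^{kt}\Big(1+k\int_t^0e^{(c-k)s}ds\Big)\quad(t\le0),\qquad\psi_k(t)=1\quad(t\ge0),
\]
and put $\theta_k=1-\psi_k$. For $t<0$ we have $\psi_k'=c(\psi_k-e^{kt})\in[0,c]$, so
\begin{equation}\label{thk}
\theta_k''-c\theta_k'=cke^{kt},\qquad0\le\theta_k\le\min\{1,c|t|\}.
\end{equation}
Moreover, for $t\le0$,
\begin{equation}\label{psk}
\psi_k\le(1+k|t|)e^{kt}\quad\text{if }k\le c,\qquad
\psi_k\le\frac{ke^{ct}}{k-c}\le e^{c(t+2/k)}\quad\text{if }k\ge2c .
\end{equation}

\subsection{Proof of part A}
A wavefront is a super-solution, so its existence implies $b\le B$. Conversely, let $b\le B$ and take $b_n\uparrow b$ with $b_n<b$. For each $b_n$ there is a super-solution, which we translate so that $\bar\phi(0)\ge1/2$. As in the theory of monotone semiflows \cite{LZ}, we add a small forcing term.

Let $\chi$ be continuous and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Consider
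\begin{gather*}
\phi''-c\phi'+\phi(1-r-\phi+r\psi)+n^{-1}\chi(t)(\tfrac12-\phi)_+=0,\\
\psi''-c\psi'+b_n\phi(t-\tau)(1-\psi)=0 .
\end{gather*}
The pair $(\bar\phi,1-\bar\theta)$ is still a super-solution, because the forcing vanishes on it. Write the system in integral form using the positive Green kernel of $3+b+c\partial_t-\partial_t^2$. The resulting map preserves the order of $[0,1]^2$-valued functions and their monotonicity in $t$. Its iterates starting from $(0,0)$ therefore increase to a non-decreasing $C^2$ solution $(\phi_n,\psi_n)\le(\bar\phi,1-\bar\theta)$ with $\phi_n>0$. This solution tends to $(0,0)$ at $-\infty$. Its limit at $+\infty$ is an equilibrium with $\phi>0$, hence $(1,1)$.

We claim that $\psi_n^2\le M\phi_n$ with $M=\max\{1,2b\}$; the argument is that of \cite[Theorem 6]{TPT}. At a negative minimum of $w=M\phi_n-\psi_n^2$ we would have $\phi_n<\psi_n^2$. Since $1-r+r\psi_n\ge\psi_n$, this gives
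\[
0\le w''-cw'\le-M\phi_n(\psi_n-\phi_n)+2b\phi_n\psi_n(1-\psi_n)<(2b-M)\phi_n\psi_n(1-\psi_n)\le0,
\]
a contradiction.

Now translate so that $\phi_n(0)=1/2$. The first two derivatives are uniformly bounded, so a subsequence converges to a monotone solution of the unforced equations with parameter $b$. It satisfies $\phi(0)=1/2$ and $\psi^2\le M\phi$. The equilibria are $(1,1)$ and $(0,a)$, so its limits are $(0,0)$ and $(1,1)$. Uniqueness for linear equations gives $\phi>0$ and $\psi<1$. Thus $(\phi,1-\psi)$ is a wavefront. \qed

\subsection{Proof of part B}
Let $r>1$ and let $(\phi,\theta)$ be a wavefront, so that $b\le B$. Here $\lambda<0$ and $\mu>c$. If $z\le\mu-\varepsilon$ at a point far to the left, then (\ref{ric}) forces $z$ to become negative further to the left. Hence $z(-\infty)=\mu$, and $\phi,\phi'=o(e^{ct})$ at $-\infty$. By (\ref{psi}), $\psi e^{-ct}$ is bounded. We translate so that $\psi\le e^{ct}/2$.

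We need a comparison principle. \emph{Let $(\tilde\phi,\tilde\theta)$ satisfy (\ref{s1}), with $\tilde\phi$ positive, bounded and Lipschitz. Suppose that $\tilde\theta\le\theta$ on $(-\infty,t_0)$, and that either $t_0=\infty$ or $\tilde\phi(t_0)\ge\phi(t_0)$. Then $\tilde\phi\ge\phi$ on $(-\infty,t_0)$.} Indeed, let $(t_1,t_2)$ be a maximal subinterval where $\phi>\tilde\phi$. On it, $W=e^{-ct}(\phi'\tilde\phi-\phi\tilde\phi')$ satisfies $W'\ge e^{-ct}\phi\tilde\phi(\phi-\tilde\phi)>0$. This contradicts $W(t_1+)\ge0\ge W(t_2-)$, which also holds at infinite endpoints because $W(\pm\infty)=0$.

Suppose that $(\bar\phi,\bar\theta)$ is a super-solution for some $b'>b$, and put $\bar\psi=1-\bar\theta$. Translate it so that $\bar\psi(0)\ge1/2$ and $\bar\phi(0)\ge b/b'$. By (\ref{s2}), $\bar\psi'-c\bar\psi$ is non-increasing, hence non-positive. Thus $\bar\psi\ge e^{ct}/2\ge\psi$ for $t\le0$. The comparison principle with $\tilde\phi=(b'/b)\bar\phi$ and $t_0=0$ gives $b'\bar\phi\ge b\phi$ for $t\le0$. For $t\ge0$ this inequality is obvious.

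Assume now that $b'\bar\phi\ge b\phi(\cdot+s)$ on $\R$ for some $s$. Then $w=\bar\theta-\theta(\cdot+s)$ vanishes at $\pm\infty$ and satisfies $w''-cw'\ge b\phi(t+s-\tau)w$, so $w\le0$. The comparison principle gives $\bar\phi\ge\phi(\cdot+s)$. Since $z\le\mu$, it follows that $b'\bar\phi\ge b\phi(\cdot+s+s_0)$ with $s_0=\mu^{-1}\ln(b'/b)>0$. By induction $\bar\phi\ge\phi(\cdot+ns_0)$ for all $n$. Hence $\bar\phi\equiv1$, a contradiction. \qed

\section{Proof of Theorem \ref{mono}}\label{S4}
Here $r\le1$, so $0\le\lambda\le c/2\le\mu\le c$. By (\ref{Gmu}), we must show that $B\asymp\Lambda c^2e^{\mu\tau+G(\mu)}$.

\subsection{The lower bound}
Let $\nu\in[\lambda,\mu]$ with $0<\nu<c$. Direct substitution shows that $\bar\phi=1-\bar\theta=\min\{1,e^{\nu t}\}$ is a super-solution when $be^{-\nu\tau}\le\nu(c-\nu)$. Thus
\begin{equation}\label{exp}
B\ge\nu(c-\nu)e^{\nu\tau}.
\end{equation}
Also, by (\ref{thk}),
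\begin{equation}\label{K}
\text{if $(\bar\phi,\theta_\mu)$ satisfies (\ref{s1}) and $\bar\phi\le Ke^{\mu t}$, then } B\ge c\mu e^{\mu\tau}/K .
\end{equation}

\noindent\underline{Case I: $c\ge1$.} Since $\mu\ge1/2$, (\ref{psk}) gives $\psi_\mu\le2e^{t/4}$ for $t\le0$. Take $t_0=-20$, $\eta=\frac r8e^{(t+20)/4}$ and $\bar z=\mu-\eta$. For $t\le t_0$, using $\eta\le1/8$ and $e^5>128$,
\[
\bar z'+N(\bar z)=r-\eta/4-2\kappa\eta+\eta^2\le r-\eta/8\le r-2re^{t/4}\le r\theta_\mu .
\]
So Lemma \ref{glue} applies with $\zeta=\mu$ and $I=r/2$. As $\kappa\le1$, we have $N\ge3r/4$ on $[\mu-r/8,\mu]$, whence $G(\mu)-G(\mu-r/8)\le1/3$. Thus (\ref{K}) holds with $K=e^{41-G(\mu)}$, which suffices because $\Lambda\le1$.

\medskip\noindent\underline{Case II: $c<1$.} Now $0\le G(\mu)\le1$, so we need $B\gtrsim\Lambda c^2e^{\mu\tau}$. If $\lambda\ge c/4$, take $\nu=\mu$ in (\ref{exp}). Let therefore $\lambda<c/4$, so that $\mu>3c/4$ and $2\kappa>c/2$. The choice $\nu=\mu-c/(4+4c\tau)$ in (\ref{exp}) gives
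\[
B\ge\frac c2\Big(\lambda+\frac c{4(1+c\tau)}\Big)e^{\mu\tau-1/4}.
\]
This accounts for the first two entries of $\Lambda$. For the third, put $L=8\ln(4/c)$, $\ell=L/c$, $K=e^2(1+L)$ and
\[
\eta(t)=\ell^{-1}\min\{1,e^{c(t+\ell)/2}\},\qquad\bar\phi(t)=\min\Big\{1,K\exp\Big(\mu t-\int_{-\infty}^t\eta\Big)\Big\}.
\]
Since $\eta<c/2<\min\{\mu,2\kappa\}$ and $\int_{-\infty}^0\eta\le2$, the function $\bar\phi$ is non-decreasing and equals $1$ for $t\ge0$. Where $\bar\phi<1$, inequality (\ref{s1}) with $\bar\theta=\theta_\mu$ reads
\[
\eta(\eta-2\kappa)+r\psi_\mu\le\eta'+\bar\phi .
\]
So it suffices to check that $\psi_\mu\le\eta'+\bar\phi$. On $[-\ell,0]$ we have $\psi_\mu\le\min\{1,(1+L)e^{\mu t}\}\le\bar\phi$. For $t<-\ell$, since $c^2e^{L/2}=256/c^2\ge4L$,
\[
\psi_\mu\le(1+c|t|)e^{3ct/4}\le2e^{ct/2}\le\frac{c^2e^{L/2}}{2L}e^{ct/2}=\eta' .
\]
Now (\ref{K}) gives $B\gtrsim c^2e^{\mu\tau}/(1+\ln(2/c))$.

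\subsection{The upper bound}
By Theorem \ref{crit}, it suffices to show that $\beta=be^{-\mu\tau}\lesssim\Lambda c^2e^{G(\mu)}$ whenever a wavefront of speed $c$ exists.

\medskip\noindent\underline{Case I: $c\ge1/30$.} Here $\Lambda c^2\asymp1$. By (\ref{f}), $G(\mu)\ge G(c/2)\ge\frac1{2\omega}-1\ge\frac1{2\sqrt r}-1$, so $1/r\lesssim e^{G(\mu)}$. We may therefore assume that $\beta\ge16/r$. Translate so that $b\phi(-\tau)=4+2c<8$. Lemma \ref{Lth} gives $\theta\le e^{-2t}/2$ for $t\ge0$.

Define $t_*$ and $t_1$ by $\theta(t_*)=1/2$ and $\phi(t_1)=r/2$. Lemma \ref{Lb} with $\ell=0$ gives $\phi\le r\psi/2$ on $(-\infty,t_*]$, so $t_*<t_1$. On $[t_*,t_1]$ we have $\phi\le r/2\le r\psi$. Hence $z\le\mu$ on $(-\infty,t_1]$. Then
\[
\phi(t_1-\tau)\ge re^{-\mu\tau}/2\ge8/b>\phi(-\tau),
\]
so $t_1>0$. Consequently $z(0)\le\mu$ and $\phi(0)\le e^{\mu\tau}\phi(-\tau)\le8/\beta$.

Apply Lemma \ref{LR} with $\zeta=\mu$. Since $\sqrt r\rho\le\pi/2+t$, the integral in that lemma is less than $2$. Thus $\beta\le8e^{G(\mu)+22}$.

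\medskip\noindent\underline{Case II: $c<1/30$.} Here $r\ge\omega^2>0.99$. Take $\ell=\min\{\tau,c^{-1}\ln(2/c)\}$ in Lemma \ref{Lb}. We have $J\ge\int_0^{\ell+1/c}e^{-\lambda s}ds$ and $1-e^{-x}\ge x/(1+x)$, so
\[
1/J\le\lambda+c/(1+c\ell)\le2c\Lambda .
\]
Suppose that $\beta J\ge4c/r$, and translate so that $\theta(0)=1/2$. On $[-\ell-1/c,-\ell]$, Lemma \ref{Lb} gives $z\le c$ and $\phi\le r\psi/2$, while (\ref{psi}) gives $\psi\ge\frac12e^{-c\ell-1}\ge c/(4e)$. By (\ref{ric}), $z'\le c^2/4-rc/(8e)$ on this interval. Hence
\[
z(-\ell)\le\frac{5c}4-\frac r{8e}<0,
\]
which is impossible. Therefore $\beta<4c/(rJ)\le9\Lambda c^2$. \qed

\section{Proof of Theorem \ref{bi}}\label{S5}
Let $r>1$ and $c=c_*$. Put $\sigma=\min\{cr,(cr)^{1/3}\}$ and $S=\max\{1,\sigma\}$. Then
\[
\sigma\ge c/2,\qquad cr=\sigma S^2\le S^3,\qquad\min\{cr,c^2r^2\}=\sigma^2S .
\]

\subsection{The lower bound}
\begin{lemma}\label{LS}
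If $\zeta\ge4c$, $\ell>0$ and $r(1-e^{-c\ell})\ge1+\zeta^2$, then
\[
B\gtrsim\zeta^2(1+\zeta)\exp\{\pi c/(2\omega)+\zeta(\tau-\ell)\}.
\]
\end{lemma}
\begin{proof}
Take $k=\zeta/2$ and $t_0=-\ell-2/k$. By (\ref{psk}), $r\theta_k\ge1+\zeta^2\ge N(\zeta)$ for $t\le t_0$. Lemma \ref{glue} with $\bar z\equiv\zeta$ gives $\bar\phi\le e^{\zeta(t+\ell)+4-G(\zeta)}$. By (\ref{thk}) and $|t|e^{kt}\le1/k$ for $t<0$, inequality (\ref{s2}) holds when $be^{\zeta(\ell-\tau)+4-G(\zeta)}\le k^2$. Now use (\ref{Gs}).
\end{proof}

Let $m_1=\sqrt{(r-1-re^{-c\tau/2})_+}$ and $\zeta=\max\{\sigma,m_1\}$. Since $b=B$, the first inequality of (\ref{bie}) follows from
\begin{equation}\label{low}
B\gtrsim\sigma^2S\exp\{\pi c/(2\omega)+\tau(c+m_1)/10\}.
\end{equation}
Suppose that $\zeta\ge4c$. If $\zeta=m_1$, apply Lemma \ref{LS} with $\ell=\tau/2$. If $\zeta=\sigma$, apply it with $\ell=4/\sigma$. This is allowed because $c\ell\le1$, so that $r(1-e^{-c\ell})\ge rc\ell/2=2S^2\ge1+\sigma^2$. In either case we obtain (\ref{low}).

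If $\zeta<4c$, then $\sigma^2S\lesssim c^2$ and $(c+m_1)/10\le c/2$. Theorem \ref{mono} and (\ref{Gs}) give
\[
B(c,r,h)\ge B(c,1,h)\gtrsim\frac{c^2e^{c\tau+G(c)}}{1+c\tau}\gtrsim c^2e^{c\tau/2+\pi c/(2\omega)},
\]
and (\ref{low}) follows again.

\subsection{The upper bound}
Put $P=8\sigma\ge4c$, so that $P^2+cP\le80\sigma^2$. If $b\le P^2+cP$, there is nothing to prove. Otherwise translate so that $b\phi(-\tau)=P^2+cP$. Let $X=c\tau$ and $m=\sqrt{(r-1-re^{-50X})_+}$. It suffices to prove that
\begin{equation}\label{goal}
\phi(-\tau)\gtrsim S^{-1}\exp\{-\pi c/(2\omega)-5\tau(c+m)\}.
\end{equation}
Lemma \ref{Lth} and (\ref{psi}) give $\psi(0)\ge4/5$ and
\begin{equation}\label{rth}
r\theta\le\tfrac18S^2e^{-8\sigma t}\quad(t\ge0),\qquad r\theta\le\tfrac18S^2+r(1-e^{ct})\quad(t\le0).
\end{equation}
Since $r|\theta'|\le rc\le S^3$, we have $q\le r\theta(t)+2S^2$ on $[t-1/S,t]$. By Lemma \ref{Lz}(a),
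\begin{equation}\label{zS}
z(t)\le4S+\sqrt{r\theta(t)},\qquad\text{and in particular }z(0)\le5S .
\end{equation}

We first show that
\begin{equation}\label{at0}
\phi(0)\gtrsim S^{-1}e^{-\pi c/(2\omega)}.
\end{equation}
If $\sigma<1/4$, then $S=1$ and $c<1/4$, and Lemma \ref{Lz}(c) applies with $\gamma=7/8$. If $\sigma\ge1/4$, use Lemma \ref{LR} with $\zeta=5S$. Here $T(\zeta)\le1/(4S)$ and $r\theta\le S^2e^{-2St}/8$, so the integral in that lemma is at most $1$. Then (\ref{Gs}) gives (\ref{at0}).

Two situations are now immediate from (\ref{at0}). If $\tau\le1/S$, then $z\le6S$ on $[-\tau,0]$ by (\ref{rth}) and (\ref{zS}). If $\sqrt{r-1}\le2(c+m)$, then $z\le3(c+m)$ by Lemma \ref{Lz}(b). In both, (\ref{goal}) follows. So we may assume that $\tau>1/S$ and $\sqrt{r-1}>2(c+m)$, which gives
\begin{equation}\label{rest}
rX>\sigma S,\qquad r-1>4c^2,\qquad re^{-50X}>\tfrac34(r-1).
\end{equation}

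\noindent\underline{Case I: $rX<1/8$.} Then $S=1$ and $c\le\sigma<1/8$. Also $r\theta(-\tau)\le1/4$ and $z(-\tau)\le5$. Lemma \ref{Lz}(c) with $\gamma=3/4$ gives $\phi(-\tau)\gtrsim1$.

\medskip\noindent\underline{Case II: $rX\ge1/8$ and $r\ge3$.} By (\ref{rest}), $rX\ge S^2/8$ and $50X<1$. Hence $a:=r(1-e^{-50X})\ge25rX\ge3S^2$, and $m^2=a-1\ge2a/3$. On $[-\tau,0]$ we get $z\le4S+\sqrt{S^2/8+a}\le5m$. Together with (\ref{at0}), this gives (\ref{goal}).

\medskip\noindent\underline{Case III: $rX\ge1/8$ and $r<3$.} Now $49X\ge2$, so (\ref{rest}) gives $r-1\le\frac43e^{-2}re^{-X}\le\frac15re^{-X}$. Since $\psi(-\tau)\ge\frac45e^{-X}$,
\[
1-r\theta(-\tau)=r\psi(-\tau)-(r-1)\ge\gamma:=\tfrac12re^{-X}\ge r-1>4c^2 .
\]
Lemma \ref{Lz}(b) gives $z\le2\sqrt\gamma$, and Lemma \ref{Lz}(c) then gives $\phi(-\tau)\gtrsim e^{-X}$. This proves (\ref{goal}), and hence (\ref{bie}).

\medskip
Finally, $E$ is strictly increasing in $c$, non-decreasing in $h$, and satisfies $E(Kc,r,h)\ge KE(c,r,Kh)$ for $K\ge1$. So (\ref{bie}) yields an absolute constant $K$ such that $E(c_*/K,r,h)\le b$, and also $b\le E(Kc_*,r,h)$ if $c_*\le1$. Since $c_*<2$, we obtain $c_*\asymp\min\{1,\hat c\}$. \qed

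\section{Proofs of Corollaries \ref{thr} and \ref{asy}}\label{S6}
\begin{proof}[Proof of Corollary \ref{thr}]
For $c=2\sqrt{1-r}$ we have $\lambda=\mu=\sqrt{1-r}$, $\omega=\sqrt r$ and $F=4\Lambda F_*$. The criterion and the upper bound thus follow from Theorems \ref{crit} and \ref{mono}.

By (\ref{exp}), $b_*\ge(1-r)e^{2h(1-r)}$. For $r\ge1/5$ this is at least $e^{-\pi}F_*>F_*/34$. For $r<1/5$, let $\varepsilon$ be the smaller root of $\varepsilon^2-\lambda\varepsilon+r=0$. Then $0<\varepsilon\le\lambda/2$ and $\lambda\varepsilon\le2r$. Take $\bar\theta=(1-e^{\lambda t})_+$, $\bar z=\lambda-\varepsilon e^{\lambda t}$ and $t_0=0$. For $t\le0$,
\[
\bar z'+N(\bar z)\le r+(\varepsilon^2-\lambda\varepsilon)e^{\lambda t}=r\bar\theta .
\]
Lemma \ref{glue} gives $\bar\phi\le Ke^{\lambda t}$, where
\[
\ln K=\varepsilon/\lambda-G(\lambda-\varepsilon)\le\tfrac12+\lambda\varepsilon/r-G(\lambda)\le\tfrac52-G(\lambda).
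\]
Inequality (\ref{s2}) holds when $bKe^{-\lambda\tau}\le1-r$. By (\ref{Gmu}), $b_*\ge e^{-7/2}F_*>F_*/34$.

It remains to show that $\limsup_{r\to1}b_*/(1-r)\le1$. Fix $\varepsilon\in(0,1)$ and consider a wavefront with $b=b_*$ and small $c=2\sqrt{1-r}$. Let $t$ satisfy $\sqrt c\le\psi(t)\le\varepsilon$, and put $\delta=c^{-1/2}$. By (\ref{psi}), $\gamma:=\psi(t-\tau-\delta)\ge(1-\varepsilon)\psi(t)$ when $c$ is small.

If $\phi(t-\tau)\le(1-\varepsilon)\gamma$, then $\phi''-c\phi'+\varepsilon\gamma\phi\le0$ on $[t-\tau-\delta,t-\tau]$. This contradicts Sturm's comparison theorem, because $\varepsilon\gamma-c^2/4>\pi^2/\delta^2$ for small $c$. Therefore $\phi(t-\tau)\ge(1-\varepsilon)^2\psi(t)$. It follows that $\psi''-c\psi'+(1-\varepsilon)^3b_*\psi\le0$ on an interval of length at least $c^{-1}\ln(\varepsilon/\sqrt c)$. Sturm's theorem now gives $(1-\varepsilon)^3b_*\le c^2/4+o(c^2)$, and $\varepsilon$ is arbitrary.
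\end{proof}

\begin{proof}[Proof of Corollary \ref{asy}]
Write $c=c_*$.

(i) By Corollary \ref{thr}, (\ref{pushed}) and (\ref{bie}), we have $c\to2$ and $\pi/\omega=\ln b+O(1)$. It remains to use $c=2-\omega^2+O(\omega^4)$.

(ii) By (\ref{pushed}) and (\ref{bie}), $c\to0$. Put $X=c^2h$. For $r=1$, (\ref{pushed}) reads $\Lambda Xe^X\asymp bh$, where $1/(1+X)\le\Lambda\le1$. Hence $X\sim\ln h$ and $\ln(2/c)\sim X/2$. So $\Lambda\asymp1/X$ and $X=\ln h+O(1)$.

Let $r>1$ and $X_0=\ln\frac r{r-1}$. Suppose that $X\ge X_2>X_1>X_0$ along a sequence. Lemma \ref{LS} with $\ell=X_1/c$ and $\zeta^2=r-1-re^{-X_1}>0$ gives $b\gtrsim\zeta^2e^{\zeta(X_2-X_1)/c}\to\infty$, a contradiction.

Suppose instead that $X\le X_1<X_0$ along a sequence. Take $P=\sqrt c$ and translate so that $b\phi(-\tau)=P^2+cP$, which tends to $0$. Lemma \ref{Lth} and (\ref{psi}) give
\[
1-r\theta(-\tau)\ge\frac{re^{-X_1}}{1+\sqrt c}-(r-1),
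\]
and the right side has a positive limit. By Lemma \ref{Lz}(b) and (c), $\phi(-\tau)$ stays away from zero. This is again a contradiction.
\end{proof}

\end{document}
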